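\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}, urlcolor={blue}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\title[A short proof of the Peierls phase transition]{A short proof of the phase transition\\ in the Peierls model}
\author{Claude}
\date{Autonomous unpublished manuscript}

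\begin{document}

\begin{abstract}
Gontier, Kouande and S\'er\'e showed that an even Peierls chain is dimerized below a critical temperature and uniform above it. We give a short, self-contained proof. One inequality reduces the problem to a strictly convex function of two variables, and the sign of one derivative then decides the phase. The argument treats all even lengths and the infinite chain together, and also gives the asymptotics of the critical temperature and the square-root law at the transition. We correct two details of the original statement, both concerning the critical rigidity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The bonds of a long polyacetylene molecule are alternately short and long. The explanation goes back to Peierls~\cite{Peierls} and Fr\"ohlich~\cite{Frohlich}: a distortion of period two opens a gap at the Fermi level, and the electrons gain more energy than the lattice has to pay. This {\bf Peierls instability} disappears when the chain is heated. The resulting phase diagram was described by Gontier, Kouande and S\'er\'e in~\cite{GKS}.

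The purpose of this paper is to derive their results from an elementary convexity argument. We begin with the model and with the earlier work at zero temperature.

\subsection{The model at zero temperature}

Take a ring of $L$ atoms indexed by $\Z/L\Z$, where $L \ge 4$ is even. A configuration is a vector of hopping amplitudes $\bt = (t_j) \in \R_+^L$, with $\R_+ = [0,\infty)$. It defines a symmetric matrix $T$ acting on $\C^L$ by
\[
    (T\psi)_j := t_j \psi_{j+1} + t_{j-1}\psi_{j-1}.
\]
For a chain of rigidity $\mu > 0$, the Peierls (or Su--Schrieffer--Heeger~\cite{SSH}) energy is
\[
    \cF_0^{(L)}(\bt) := \frac{\mu}{2}\sum_{j=1}^L (t_j - 1)^2 - \Tr \sqrt{T^2}.
\]
Kennedy and Lieb~\cite{KL} proved that its minimizer is unique up to translations and has period two:
\begin{equation}\label{eq:dimer}
    t_j = W \pm (-1)^j \delta, \qquad 0 \le \delta \le W.
\end{equation}
We call such a configuration {\bf dimerized} if $\delta > 0$; it is $1$-periodic if $\delta = 0$. Lieb and Nachtergaele~\cite{LN} used reflection positivity to treat interacting electrons and general elastic energies when $L \equiv 2 \bmod 4$. For the honeycomb lattice, see~\cite{GRS}.

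\subsection{The model at positive temperature, main results}

At temperature $\theta > 0$ the electrons occupy the Fermi--Dirac state $(1 + \re^{T/\theta})^{-1}$, and the functional to be minimized over $\R_+^L$ is the free energy
\begin{equation}\label{eq:F}
    \boxed{\cF_\theta^{(L)}(\bt) := \frac{\mu}{2}\sum_{j=1}^L (t_j - 1)^2 - \Tr h_\theta(T^2),
    \qquad h_\theta(y) := 2\theta \ln\left( 2\cosh \frac{\sqrt y}{2\theta} \right).}
\end{equation}
We put $h_0(y) := \sqrt y$, so that $\theta = 0$ is included. The main result is the following corrected form of~\cite[Theorem~1.2]{GKS}.

\begin{theorem}\label{th:main}
Let $L \ge 4$ be even and let $\mu > 0$. There is $\theta_c^{(L)} = \theta_c^{(L)}(\mu) \in [0,\infty)$ with the following properties.
\begin{itemize}
    \item If $\theta \ge \theta_c^{(L)}$, then $\cF_\theta^{(L)}$ has exactly one minimizer, and it is $1$-periodic.
    \item If $0 < \theta < \theta_c^{(L)}$, then $\cF_\theta^{(L)}$ has exactly two minimizers. They are given by~\eqref{eq:dimer} with $\delta > 0$.
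\end{itemize}
Moreover:
\begin{enumerate}[i)]
    \item For $L \equiv 0 \bmod 4$, we have $\theta_c^{(L)}(\mu) > 0$ for every $\mu > 0$.
    \item For $L \equiv 2 \bmod 4$, there is $\mu_c(L) \in (0,\infty)$ such that $\theta_c^{(L)}(\mu) > 0$ if and only if $\mu < \mu_c(L)$. As $L \to \infty$, we have $\mu_c(L) = \frac{4}{\pi}\ln L + O(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:corrections}
In the arXiv version of~\cite{GKS}, whose numbering we follow, part ii) is stated with $\mu \le \mu_c(L)$ and with $\mu_c(L) \sim \frac{2}{\pi}\ln L$. Neither detail is correct as printed: the critical temperature vanishes at $\mu = \mu_c(L)$, and the constant is $\frac4\pi$. Appendix~\ref{app} locates the two slips.
\end{remark}

Theorem~\ref{th:main} is proved in Section~\ref{sec:finite}. Let us write
\[
    \av{f(s)} := \frac1L \sum_{k=1}^L f\left(\frac{2\pi k}{L}\right) \quad \text{if } L < \infty,
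    \qquad
    \av{f(s)} := \frac{1}{2\pi}\int_0^{2\pi} f(s)\,\rd s \quad \text{if } L = \infty.
\]
In both cases $\av{\cos 2s} = 0$. The proof revolves around the function
\begin{equation}\label{eq:G}
    \boxed{G_\theta^{(L)}(u,v) := \frac{\mu}{2}(u + v + 1) - \mu\sqrt u - \av{h_\theta\left(4u\cos^2 s + 4v \sin^2 s\right)}}
\end{equation}
on the cone $K := \{(u,v) : 0 \le v \le u\}$. At $(u,v) = (W^2,\delta^2)$ it is the free energy per atom of~\eqref{eq:dimer}. We use two facts about it.

First, $u$ and $v$ can be defined for {\em every} configuration, as mean squares, in such a way that $G_\theta^{(L)}(u,v)$ is a lower bound for the free energy per atom. This replaces the concavity of matrix trace functions, the averaging over translations, and the constrained problem in three variables of~\cite[Lemmas~2.2 and~2.3]{GKS}.

Second, $G_\theta^{(L)}$ is strictly convex. The phase can therefore be read from one derivative at the best $1$-periodic state. There is no need for a high-temperature estimate~\cite[Lemma~2.5]{GKS}, or for any discussion of the dimerized solutions of the Euler--Lagrange equations. Convexity also settles two points left implicit in~\cite{GKS}: the optimal pair $(W,\delta)$ is unique, and the $1$-periodic state is a global minimizer whenever it is locally stable.

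\medskip

Several ingredients come from earlier work. Using concavity in $T^2$ together with the Cauchy--Schwarz inequality for $t_j + t_{j-1}$ is the method of Kennedy and Lieb, as adapted in~\cite{GKS}. Our Lemma~\ref{lem:reduction} shortens it by applying Cauchy--Schwarz to the elastic term instead of the electronic one. The variable $x = W/\theta$ and the function $\cJ$ below are from~\cite{GKS}. So is the comparison with $x/\sqrt2$ in~\eqref{eq:Jprime}, used there for $L \equiv 2 \bmod 4$; we observe that it covers all cases. Convexity in the square of an order parameter is a familiar idea in the theory of superconductivity (see~\cite{Rens} for a recent argument of this kind), and a tangent-line form of it appears in the proof of~\cite[Lemma~2.5]{GKS}.

\medskip

The same proof applies to the infinite chain, whose free energy per atom is
\[
    g_\theta(W,\delta) := G_\theta^{(\infty)}(W^2,\delta^2), \qquad W,\delta \ge 0,
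\]
where formula~\eqref{eq:G} is used on the whole quadrant. The next three statements are Lemma~1.3 and Theorems~1.4 and~1.5 of~\cite{GKS}. We prove them in Section~\ref{sec:infinite}.

\begin{lemma}\label{lem:limit}
As $L \to \infty$ through even values, $\frac1L \min \cF_\theta^{(L)} \to \min g_\theta$.
\end{lemma}

\begin{theorem}\label{th:thermo}
For all $\mu,\theta > 0$, the function $g_\theta$ has a unique minimizer $(W(\theta),\delta(\theta))$. There is $\theta_c = \theta_c(\mu) \in (0,\infty)$ such that $\delta(\theta) > 0$ if and only if $\theta < \theta_c$. As $\mu \to \infty$,
\[
    \theta_c(\mu) \sim C \re^{-\pi\mu/4}, \qquad C := \frac{8}{\pi}\,\re^{\gamma - 2} \approx 0.6138,
\]
where $\gamma$ is Euler's constant.
\end{theorem}

\begin{theorem}\label{th:bifurcation}
For every $\mu > 0$ there is $C' > 0$ such that $\delta(\theta) \sim C'\sqrt{\theta_c - \theta}$ as $\theta \uparrow \theta_c$.
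\end{theorem}

\section{Proofs for finite chains}\label{sec:finite}

We fix $\mu$ and $L$, and write $\cF$ and $G$ for $\cF_\theta^{(L)}$ and $G_\theta^{(L)}$.

\subsection{Properties of the function $h_\theta$}

For $\theta > 0$ we have
\begin{equation}\label{eq:hprime}
    h_\theta'(y) = \frac{1}{4\theta}\,\tau\left(\frac{\sqrt y}{2\theta}\right),
    \qquad \text{where} \quad
    \tau(r) := \frac{\tanh r}{r} = \int_0^1 \sech^2(pr)\,\rd p, \quad \tau(0) := 1.
\end{equation}
The function $\tau$ is smooth, even, positive, and strictly decreasing on $\R_+$. Hence $h_\theta$ is $C^1$, increasing and strictly concave on $\R_+$. The last two properties also hold for $h_0$. From $\re^r \le 2\cosh r \le 2\re^r$ for $r \ge 0$, we get
\begin{equation}\label{eq:hbound}
    \sqrt y \le h_\theta(y) \le \sqrt y + 2\theta\ln 2.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}: the phase diagram}\label{ssec:proof}
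~\medskip

\underline{Step 1. Reduction to two variables.}
To any $\bt \in \R_+^L$ we attach
\[
    w_j := \frac{t_j + t_{j-1}}{2}, \qquad d_j := \frac{t_j - t_{j-1}}{2}, \qquad
    u := \frac1L\sum_{j=1}^L w_j^2, \qquad v := \frac1L \sum_{j=1}^L d_j^2.
\]
Since $|d_j| \le w_j$, the point $(u,v)$ lies in $K$.

\begin{lemma}\label{lem:reduction}
For $\theta \ge 0$ we have $\frac1L\cF(\bt) \ge G(u,v)$, with equality if and only if $\bt$ is $2$-periodic.
\end{lemma}

\begin{proof}
The plane waves $e_s(j) := L^{-1/2}\re^{\ri js}$, with $s = 2\pi k/L$ and $1 \le k \le L$, form an orthonormal basis of $\C^L$. They satisfy
\[
    (Te_s)(j) = 2\left(w_j\cos s + \ri\, d_j \sin s\right) e_s(j),
    \qquad \text{so} \qquad
    (e_s, T^2 e_s) = \|Te_s\|^2 = 4u\cos^2 s + 4v\sin^2 s.
\]
Expanding $e_s$ in eigenvectors of $T^2$, Jensen's inequality gives $(e_s, h_\theta(T^2)e_s) \le h_\theta\big((e_s,T^2e_s)\big)$. The sum over $s$ (a case of Peierls' trace inequality) reads
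\begin{equation}\label{eq:electronic}
    \frac1L \Tr h_\theta(T^2) \le \av{h_\theta\left(4u\cos^2 s + 4v\sin^2 s\right)}.
\end{equation}
Next, $\sum t_j^2 = L(u+v)$ and $\sum t_j = \sum w_j$. By Cauchy--Schwarz,
\begin{equation}\label{eq:elastic}
    \frac1L\sum_{j=1}^L (t_j-1)^2 = u + v + 1 - \frac2L\sum_{j=1}^L w_j \ge u + v + 1 - 2\sqrt u.
\end{equation}
These two bounds give the inequality. Equality holds in~\eqref{eq:elastic} exactly when $w_j$ is constant, that is, when $t_{j+1} = t_{j-1}$ for all $j$. In that case the coefficients $t_{j-1}^2 + t_j^2$ and $t_jt_{j+1}$ of $T^2$ do not depend on $j$. So each $e_s$ is an eigenvector of $T^2$, and~\eqref{eq:electronic} is an equality too.
\end{proof}

\underline{Step 2. Strict convexity.}
Each of the three terms in~\eqref{eq:G} is convex. Along a segment on which $u$ varies, $-\mu\sqrt u$ is strictly convex. Along a segment on which only $v$ varies, the last term is strictly convex, because $\av{\sin^2 s} > 0$. Thus $G$ is strictly convex. It is also continuous, and coercive since by~\eqref{eq:hbound}
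\begin{equation}\label{eq:coercive}
    G(u,v) \ge \frac\mu2 (u+v) - (\mu+2)\sqrt u - 2\theta\ln 2 \qquad \text{on } K.
\end{equation}
So $G$ has a unique minimizer $(u_*,v_*)$ on $K$. It is not the origin, as $G(u,0) - G(0,0) \le \frac\mu2 u - \mu\sqrt u < 0$ for $0 < u < 4$.

Since $L$ is even, the $2$-periodic configurations attached to a point $(u,v) \in K$ are $t_j = \sqrt u \pm (-1)^j\sqrt v$. By Lemma~\ref{lem:reduction}, the minimizers of $\cF$ are therefore exactly
\[
    t_j = \sqrt{u_*} \pm (-1)^j\sqrt{v_*}.
\]
We get one $1$-periodic minimizer if $v_* = 0$, and two dimerized ones if $v_* > 0$.

\medskip

\underline{Step 3. The critical temperature.}
Let $\theta > 0$. By convexity, a point $(u,0)$ with $u > 0$ minimizes $G$ on $K$ if and only if $\partial_u G = 0$ and $\partial_v G \ge 0$ there. Write $u = \theta^2x^2$ with $x > 0$. By~\eqref{eq:hprime}, we have at $(u,0)$
\begin{equation}\label{eq:gradient}
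    \partial_u G = \frac{\mu}{2\theta}\big(\theta - \Theta(x)\big),
    \qquad
    \partial_v G - \partial_u G = \frac{\mu - \cJ(x)}{2\theta x},
\end{equation}
with two functions that do not depend on $\theta$, namely
\[
    \Theta(x) := \frac1x + \frac2\mu \av{\tau(x\cos s)\cos^2 s},
    \qquad
    \cJ(x) := -2\av{x\,\tau(x\cos s)\cos 2s}.
\]
The function $\Theta$ is continuous and strictly decreasing. As $0 \le \cos s\,\tanh(x\cos s) \le 1$, it satisfies
\begin{equation}\label{eq:Theta}
    1 \le x\,\Theta(x) \le 1 + 2/\mu,
\end{equation}
so it is a bijection of $(0,\infty)$ onto itself. Now~\eqref{eq:gradient} shows that
\begin{equation}\label{eq:criterion}
    v_* = 0 \quad \Longleftrightarrow \quad \cJ\big(\Theta^{-1}(\theta)\big) \le \mu.
\end{equation}
Using $\av{\cos 2s} = 0$, we find for $x > 0$
\begin{equation}\label{eq:Jprime}
    \cJ'(x) = -2\av{\sech^2(x\cos s)\cos 2s}
    = 2\av{\left[\sech^2\big(x/\sqrt2\big) - \sech^2(x\cos s)\right]\cos 2s} > 0,
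\end{equation}
because the square bracket and $\cos 2s$ both have the sign of $\cos^2 s - \frac12$, which is nonzero near $s = 2\pi$. Hence $\cJ$ increases strictly from $\cJ(0) = 0$ to a limit $\mu_c(L) \in (0,\infty]$, which is independent of $\mu$. Condition~\eqref{eq:criterion} is thus equivalent to $\theta \ge \theta_c^{(L)}$, where
\begin{equation}\label{eq:thetac}
    \boxed{\theta_c^{(L)}(\mu) :=
    \begin{cases}
        \Theta\big(\cJ^{-1}(\mu)\big) > 0 & \text{if } \mu < \mu_c(L),\\
        0 & \text{if } \mu \ge \mu_c(L).
    \end{cases}}
\end{equation}

This proves the first part of the theorem for $\theta > 0$. In the remaining case $\theta = \theta_c^{(L)} = 0$, the minimum of $G$ on $K$ equals its minimum on $\{v = 0\}$ at every positive temperature. By~\eqref{eq:hbound} the same is true at temperature zero, so $v_* = 0$ by Step~2.

\medskip

\underline{Step 4. The value of $\mu_c(L)$.}
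If $\cos s \ne 0$, then $x\,\tau(x\cos s) \to 1/|\cos s|$ as $x \to \infty$. When $L \equiv 0 \bmod 4$, the average also contains the points $s = \frac\pi2$ and $s = \frac{3\pi}2$, which contribute $4x/L$ to $\cJ(x)$. So $\mu_c(L) = \infty$, and i) follows.

When $L = 4n+2$ there is no such point, and
\begin{equation}\label{eq:muc}
    \mu_c(L) = -2\av{\frac{\cos 2s}{|\cos s|}} = 2\av{\frac{1}{|\cos s|}} - 4\av{|\cos s|} < \infty.
\end{equation}
Here $|\cos s|$ takes the value $1$ twice, and each value $\sin\frac{(2m-1)\pi}{L}$ with $1 \le m \le n$ four times. Since $\frac1{\sin a} - \frac1a$ is bounded on $(0,\frac\pi2]$, we obtain
\[
    \mu_c(L) = \frac8\pi\sum_{m=1}^n \frac{1}{2m-1} + O(1) = \frac4\pi\ln L + O(1).
\]
This is ii), and Theorem~\ref{th:main} is proved. \qed

\begin{remark}
The minimizers do not change if one requires $t_j > 0$ for all $j$. Indeed, at a point $(u,u)$ with $u > 0$, the derivative of $G$ in the inward direction $(1,-1)$ is $-\mu/(2\sqrt u) < 0$. Hence $v_* < u_*$.
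\end{remark}

\section{Proofs for the infinite chain}\label{sec:infinite}

For $L = \infty$, the shift $s \mapsto s + \frac\pi2$ gives $g_\theta(W,\delta) - g_\theta(\delta,W) = \mu(\delta - W)$. So a pair with $\delta > W$ is never optimal, and minimizing $g_\theta$ amounts to minimizing $G_\theta^{(\infty)}$ on $K$.

\subsection{Proof of Lemma~\ref{lem:limit}: the thermodynamic limit}

By Steps~1 and~2, $\frac1L\min\cF_\theta^{(L)} = \min_K G_\theta^{(L)}$. The value $G_\theta^{(L)}(0,0)$ and the bound~\eqref{eq:coercive} do not depend on $L \le \infty$, so all the minimizers lie in one compact set. On this set the Riemann sums $G_\theta^{(L)}$ converge uniformly to $G_\theta^{(\infty)}$, by uniform continuity of the integrand. Hence the minima converge. \qed

\subsection{Proof of Theorem~\ref{th:thermo}: asymptotics of the critical temperature}

The study of $G$ in Steps~2 and~3 holds without change for $L = \infty$. It gives the uniqueness of the minimizer and formula~\eqref{eq:thetac} for $\theta_c$. What remains is to expand $\cJ$ at infinity, which we do as in~\cite{GKS} by isolating the logarithmic part. With $c = \cos s$,
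\[
    \frac\pi4\cJ(x) = \int_0^x\frac{\tanh r}{r}\,\rd r
    + \int_0^1\tanh(xc)\left[\frac{1-2c^2}{c\sqrt{1-c^2}} - \frac1c\right]\rd c.
\]
The square bracket is integrable, with primitive $2\sqrt{1-c^2} - \ln(1+\sqrt{1-c^2})$. By dominated convergence, the second integral tends to $\ln 2 - 2$. In the first one we integrate by parts and use the classical value $\int_0^\infty \ln r\,\sech^2 r\,\rd r = \ln\frac\pi4 - \gamma$ (see~\cite[\S 4.371]{GR}), which gives $\ln x + \gamma + \ln\frac4\pi + o(1)$. Altogether,
\[
    \frac\pi4\cJ(x) = \ln(Cx) + o(1) \qquad \text{as } x \to \infty.
\]
In particular $\cJ$ is unbounded, so $\theta_c(\mu) > 0$ for all $\mu$. As $\mu \to \infty$, we get $x_c := \cJ^{-1}(\mu) \sim C^{-1}\re^{\pi\mu/4}$, and $\theta_c = \Theta(x_c) \sim 1/x_c$ by~\eqref{eq:Theta}. \qed

\subsection{Proof of Theorem~\ref{th:bifurcation}: behaviour near the transition}

Let $G := G_\theta^{(\infty)}$ and $W_c := \theta_cx_c$. Since $\cosh\sqrt y$ is an entire function of $y$, formula~\eqref{eq:G} defines a smooth function of $(u,v,\theta)$ in a full neighbourhood of $(W_c^2,0,\theta_c)$. Its Hessian $H$ in $(u,v)$ at that point is the quadratic form
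\[
    (p,q) \mapsto \frac{\mu\,p^2}{4W_c^3} - 16\av{h_{\theta_c}''\left(4W_c^2\cos^2 s\right)\left(p\cos^2 s + q\sin^2 s\right)^2}.
\]
It is positive definite, because $h_{\theta_c}'' < 0$ on $(0,\infty)$ by~\eqref{eq:hprime}. By the implicit function theorem, $\partial_uG = 0$ has a smooth local solution $u = U(v,\theta)$. Let $D(v,\theta)$ be the value of $\partial_vG$ at $(U(v,\theta),v,\theta)$. By~\eqref{eq:gradient}, $D(0,\theta) = (\mu - \cJ(x))/(2\theta x)$ with $x = \Theta^{-1}(\theta)$. Since $\Theta'(x) \le -1/x^2$, we have at $(0,\theta_c)$
\[
    D = 0, \qquad \partial_vD = \frac{\det H}{H_{11}} > 0, \qquad
    \partial_\theta D = \frac{\cJ'(x_c)}{2W_c\,|\Theta'(x_c)|} > 0.
\]
So $D = 0$ has a smooth local solution $v(\theta)$, with $v(\theta_c) = 0$ and $v'(\theta_c) = -\partial_\theta D/\partial_vD < 0$. For $\theta$ slightly below $\theta_c$, the corresponding critical point of $G$ lies in $K$, and by convexity it is the minimizer. Thus $\delta(\theta)^2 = v(\theta)$, and the theorem holds with $C' = \sqrt{-v'(\theta_c)}$. \qed

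\appendix

\section{The two corrections to the critical rigidity}\label{app}

Both discrepancies in Remark~\ref{rem:corrections} can be traced to~\cite[Lemma~2.6]{GKS}. Its proof solves $\cJ(x) = \mu$ only for $\mu < \mu_c(L)$. At $\mu = \mu_c(L)$ there is no solution, since $\cJ$ never reaches its limit. In the same proof, the equation for $\mu$ is first obtained with the prefactor $2/N$, where $N = L/2$. For $N = 2n+1$ this is then written as $1/(2n+1)$, so the resulting formula for $\mu_c(L)$ is half of~\eqref{eq:muc}.

The case of benzene, $L = 6$, can be checked by hand. Formula~\eqref{eq:muc} gives $\mu_c(6) = \frac23$, against $\frac13$ in~\cite{GKS}. For the configuration~\eqref{eq:dimer}, the eigenvalues of $T$ are $\pm 2W$ and, twice each, $\pm\sqrt{W^2+3\delta^2}$. Hence
\[
    \cF_0^{(6)} = 3\mu\left[(W-1)^2 + \delta^2\right] - 4W - 4\sqrt{W^2+3\delta^2}.
\]
The best $1$-periodic state has $W = 1 + \frac{4}{3\mu}$. There the coefficient of $\delta^2$ is $3\mu - 6/W$, which is negative exactly when $\mu < \frac23$. For all these $\mu$ no $1$-periodic state is optimal at $\theta = 0$, nor, by~\eqref{eq:hbound}, at small $\theta > 0$.

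\end{document}
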